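\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rk}{\operatorname{rk}}
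\newcommand{\muHK}{\mu_{HK}}

\begin{document}

\title[A short proof of the Hilbert-Kunz criterion]
{A short proof of the Hilbert-Kunz criterion for solid closure
in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a normal standard-graded domain of dimension two over an
algebraically closed field of characteristic zero. We give a short proof
of Brenner's theorem that the Hilbert-Kunz multiplicity decides which
homogeneous elements lie in the solid closure of a homogeneous
$R_+$-primary ideal. Both sides of the criterion are reduced directly to
one inclusion between two subbundles of a syzygy bundle. The slope
criterion for affine torsors, which the original proof quotes, is proved
along the way.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic $p>0$, the Hilbert-Kunz multiplicity $e_{HK}(I)$ of an
ideal of finite colength measures the growth of the colengths of its
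Frobenius powers \cite{monsky}. Hochster and Huneke showed, under mild
conditions on the ring, that adjoining an element $f$ to $I$ leaves this
number unchanged exactly when $f$ is in the tight closure of $I$
\cite[Theorem 8.17]{hochsterhuneke}. Brenner \cite{brennercriterion}
found an analogue in characteristic zero for graded rings of dimension
two. The purpose of this note is to give a simpler proof of his result.

We first recall the two notions that enter. Let $R$ be a normal
standard-graded domain of dimension two over an algebraically closed
field $K$ of characteristic zero, and let $Y=\Proj R$, a smooth projective
curve of degree $\deg(Y)=\deg \shO_Y(1)$. Let $I=(f_1,\ldots,f_n)$ be
$R_+$-primary, with $f_i$ homogeneous of degree $d_i$.

Tight closure is replaced by Hochster's solid closure $I^*$
\cite{hochstersolid}. As in \cite{brennercriterion}, we use it in the
following form \cite[Proposition 1.3]{brennerproj}: $f\in I^*$ means that
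the open subscheme
\[
U=D(R_+A)\subseteq \Spec A,\qquad
A=R[X_1,\ldots,X_n]/(f_1X_1+\cdots+f_nX_n+f),
\]
is not affine.

The multiplicity is defined through vector bundles. If the
Harder-Narasimhan quotients of a bundle $\shE$ on $Y$ have ranks $r_k$
and slopes $\mu_k$, its \emph{Hilbert-Kunz slope} is
$\muHK(\shE)=\sum_k r_k\mu_k^2$. Write $\Syz(f_1,\ldots,f_n)(m)$ for the
kernel of the surjection $\bigoplus_i\shO_Y(m-d_i)\to\shO_Y(m)$ given by
the $f_i$. Then one puts
\begin{equation}\label{ehk}
e_{HK}(I)=\frac{1}{2\deg(Y)}
\Bigl(\muHK\bigl(\Syz(f_1,\ldots,f_n)(0)\bigr)
-\deg(Y)^2\sum_{i=1}^n d_i^2\Bigr).
\end{equation}
This is modelled on a formula valid in positive characteristic, and it is
independent of the generators \cite{brennerrational}. Brenner's criterion
reads as follows (see Theorem \ref{solid}).

\begin{theoremintro}\label{solidintro}
With $R$ and $I$ as above, a homogeneous element $f\in R$ satisfies
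$e_{HK}((I,f))=e_{HK}(I)$ if and only if $f\in I^*$.
\end{theoremintro}

It rests on a statement about extensions, in which the equivalence of (i)
and (ii) is again Brenner's (see Theorem \ref{torsor}).

\begin{theoremintro}\label{torsorintro}
Let $0\to\shS\to\shS'\to\shO_Y\to0$ be an exact sequence of vector bundles
on a smooth projective curve $Y$ over $K$. Let $\shF\subseteq\shS'$ be the
term of the Harder-Narasimhan filtration of $\shS'$ that collects the
slopes $\geq0$. The following are equivalent.
\begin{enumerate}
\item The torsor $T=\PP(\shS'^\vee)-\PP(\shS^\vee)$ is affine.
\item $\muHK(\shS')<\muHK(\shS)$.
\item $\shF\subseteq\shS$.
\end{enumerate}
If they fail, then $\muHK(\shS')=\muHK(\shS)$.
\end{theoremintro}

The only earlier proof known to us is that of \cite{brennercriterion}. It
has a numerical part and a geometric part. The numerical part determines
the filtration of $\shS'$ from that of $\shS$ in one case. In the other
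case it uses three successive reductions, an interlacing lemma for slopes
and an inequality for sums of squares. The geometric part is quoted from
\cite[Theorem 2.3]{brennerplus}. That theorem depends in turn on the slope
criterion for ampleness, on Gieseker's result about extensions of ample
bundles, and on the non-affineness theorem
\cite[Theorem 4.4]{brennerslope}.

We use none of these results, and we never compare the two filtrations.
For the numerical part we write $\muHK(\shS)-\muHK(\shS')$ as the integral
of a nonnegative function, whose vanishing is tested on the subsheaves
$\shF$ and $\shF+\shG$ with $\shG\subseteq\shS$. For the geometric part we
note that $T$ is affine precisely when some function is $0$ on one fibre
and $1$ on another, which turns both implications into slope estimates.
Besides the Harder-Narasimhan filtration and Serre duality, we need one
classical theorem: in characteristic zero, tensor products of semistable
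bundles are semistable \cite[Theorem 3.1.4]{huybrechtslehn}.

Several ideas come from earlier work. Cutting a Harder-Narasimhan
filtration at slope zero is the method of \cite{brennerplus}, where it is
applied to $\shS$; here it is applied to $\shS'$. The function $h_\shE$
that we integrate is the Legendre transform of the polygon of Shatz
\cite{shatz}. Up to duality and a change of variable it is the
characteristic zero form of the Hilbert-Kunz density function of a bundle
\cite[Section 6]{twthreshold}, and the idea of obtaining $e_{HK}$ by
integrating a density is Trivedi's \cite{trivedi}. In positive
characteristic, Trivedi and Watanabe \cite[Theorem 1.3]{twnonmembers} have
recently shown by means of test elements that for $f\notin I^*$ the
densities of $I$ and $(I,f)$ differ immediately after $\deg(f)$. The first
half of the proof of Proposition \ref{numerical} exhibits the same
phenomenon in our setting.

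\section{The Hilbert-Kunz slope as an integral}

Throughout, $Y$ is a smooth projective curve over an algebraically closed
field $K$ of characteristic zero. A vector bundle $\shE$ on $Y$ has a
unique filtration by subbundles
$0=\shE_0\subset\shE_1\subset\cdots\subset\shE_s=\shE$ whose quotients
$\shE_k/\shE_{k-1}$ are semistable of ranks $r_k$ and slopes
$\mu_1>\cdots>\mu_s$; see \cite[Section 1.3]{huybrechtslehn}. We call the
$\mu_k$ \emph{the slopes of} $\shE$. The slopes of $\shE^\vee$ are the
$-\mu_k$, and $\Hom(\shE,\shV)=0$ if every slope of $\shE$ exceeds every
slope of $\shV$. We write $u_+=\max(u,0)$.

\begin{definition}
For a real number $t$ put
\[
h_\shE(t)=\sup_{\shG\subseteq\shE}\,(\deg\shG-t\rk\shG),
\]
where $\shG$ runs through all coherent subsheaves, including $0$.
\end{definition}

\begin{lemma}\label{legendre}
\begin{enumerate}
\item For an exact sequence $0\to\shS\to\shE\to\shQ\to0$ of vector bundles
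we have $h_\shE\leq h_\shS+h_\shQ$.
\item We have $h_\shE(t)=\sum_k r_k(\mu_k-t)_+$. The supremum is attained
at the term of the filtration that collects the slopes $\geq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). A subsheaf $\shG\subseteq\shE$ is an extension of its image in $\shQ$
by $\shG\cap\shS$, and degree and rank are additive.

(ii). For semistable $\shE$ the inequality $\leq$ follows from the
definition of semistability. By (i) it holds for every $\shE$. The
indicated term of the filtration gives equality.
\end{proof}

\begin{proposition}\label{integral}
For an exact sequence $0\to\shS\to\shE\to\shQ\to0$ of vector bundles,
\[
\muHK(\shS)+\muHK(\shQ)-\muHK(\shE)
=2\int_{-\infty}^{\infty}(h_\shS+h_\shQ-h_\shE)(t)\,dt .
\]
The integrand is continuous and nonnegative. The value does not change
when the sequence is tensored with a line bundle.
\end{proposition}

\begin{proof}
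If the real number $a$ lies below all slopes of $\shE$, then Lemma
\ref{legendre}(ii) gives
\[
2\int_a^\infty h_\shE(t)\,dt=\sum_k r_k(\mu_k-a)^2
=\muHK(\shE)-2a\deg\shE+a^2\rk\shE .
\]
Apply this to all three bundles with $a\ll0$. The degrees and ranks
cancel, and the formula follows. Continuity and nonnegativity come from
Lemma \ref{legendre}. Tensoring with a line bundle $\shL$ translates the
integrand, because $h_{\shE\otimes\shL}(t)=h_\shE(t-\deg\shL)$.
\end{proof}

\begin{remark}
In particular $\muHK(\shE)\leq\muHK(\shS)+\muHK(\shQ)$, an inequality
suggested in \cite[Remark 3.2]{brennercriterion}. It is an instance of the
classical convexity properties of Harder-Narasimhan polygons; compare
\cite{shatz} and \cite[Section 12]{atiyahbott}.
\end{remark}

The following standard fact is the only place where the tensor product
theorem is used.

\begin{lemma}\label{sym}
If the slopes of $\shV$ lie in $[a,b]$, then the slopes of $\Sym^N\shV$
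lie in $[Na,Nb]$.
\end{lemma}

\begin{proof}
The bundle $\shV^{\otimes N}$ is filtered by tensor products of $N$
Harder-Narasimhan quotients of $\shV$. These products are semistable, with
slopes in $[Na,Nb]$. Hence nonzero subbundles of $\shV^{\otimes N}$ have
slope $\leq Nb$ and nonzero quotient bundles have slope $\geq Na$. In
characteristic zero $\Sym^N\shV$ is a direct summand of
$\shV^{\otimes N}$.
\end{proof}

\section{Affine torsors and the nonnegative part of an extension}

In this section we fix an exact sequence of vector bundles
\begin{equation}\label{extension}
0\longrightarrow\shS\longrightarrow\shS'
\stackrel{\ell}{\longrightarrow}\shO_Y\longrightarrow0 .
\end{equation}
Let $\shF$ be the term of the Harder-Narasimhan filtration of $\shS'$ such
that $\shF$ has slopes $\geq0$ and $\shS'/\shF$ has slopes $<0$; it may be
zero. By Lemma \ref{legendre}(ii) with $t=0$, no subsheaf of $\shS'$ has
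larger degree than $\shF$. Therefore every coherent quotient of $\shF$ has
degree $\geq0$.

\begin{proposition}\label{numerical}
If $\shF\subseteq\shS$, then $\muHK(\shS')<\muHK(\shS)$. Otherwise
$\muHK(\shS')=\muHK(\shS)$.
\end{proposition}

\begin{proof}
By Proposition \ref{integral}, the difference $\muHK(\shS)-\muHK(\shS')$
is twice the integral of the continuous function
\[
\Delta(t)=h_\shS(t)+(-t)_+-h_{\shS'}(t)\geq0 .
\]

Suppose that $\shF\subseteq\shS$, and take $t<0$ larger than all negative
slopes of $\shS'$. Then $h_{\shS'}(t)=\deg\shF-t\rk\shF\leq h_\shS(t)$, so
$\Delta(t)\geq-t>0$.

Suppose that $\shF\not\subseteq\shS$. For $t\geq0$ we have $\Delta(t)=0$,
since $h_{\shS'}\geq h_\shS$. For $t<0$ choose $\shG\subseteq\shS$
attaining $h_\shS(t)$. The sheaf $(\shF+\shG)/\shG$ has degree $\geq0$,
being a quotient of $\shF$. It has rank $\geq1$, since it maps onto
$\ell(\shF)\neq0$. Thus
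\[
h_{\shS'}(t)\geq\deg(\shF+\shG)-t\rk(\shF+\shG)\geq h_\shS(t)-t ,
\]
and again $\Delta(t)=0$.
\end{proof}

We turn to the torsor $T=\PP(\shS'^\vee)-\PP(\shS^\vee)$. It can be
identified with the hypersurface $\ell=1$ in the total space of $\shS'$.
The projection $\pi\colon T\to Y$ is an affine morphism. Its fibre $T_y$
over a closed point $y$ is the affine hyperplane $\ell=1$ in the fibre of
$\shS'$.

We call a global section of $\Sym^N(\shS'^\vee)$ a \emph{form of degree}
$N$. Its value $g(y)$ at $y$ is a homogeneous polynomial on the fibre of
$\shS'$, and this polynomial is determined by its restriction to $T_y$.
The sheaf $\pi_*\shO_T=\Sym(\shS'^\vee)/(\ell-1)$ is the increasing union
of the sheaves $\Sym^N(\shS'^\vee)$, the inclusions being multiplication
by $\ell$. Since $Y$ is quasi-compact, every regular function on $T$ is
the restriction of a form of some degree $N\geq1$.

The next lemma is a case of a familiar test for affineness
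\cite[Exercise II.2.17]{hartshorne}.

\begin{lemma}\label{twofibres}
Let $y\neq z$ be closed points of $Y$. Then $T$ is affine if and only if
there is a regular function $g$ on $T$ with $g=0$ on $T_y$ and $g=1$ on
$T_z$.
\end{lemma}

\begin{proof}
If $T$ is affine, then $g$ exists because $T_y$ and $T_z$ are closed and
disjoint. Conversely, let $g$ be given. The curve $Y-\{y\}$ is affine,
hence so is $T-T_y$, and so is its principal open subset $\{g\neq0\}$. In
the same way $\{g\neq1\}\subseteq T-T_z$ is affine. Thus
$g\colon T\to\mathbb{A}^1$ is an affine morphism, and $T$ is affine.
\end{proof}

\begin{proposition}\label{geometric}
The torsor $T$ is affine if and only if $\shF\subseteq\shS$.
\end{proposition}

\begin{proof}
Let $y\neq z$ be any two closed points of $Y$.

Suppose that $\shF\subseteq\shS$. Then $\ell$ is a section of
$\shV=(\shS'/\shF)^\vee\subseteq\shS'^\vee$, a bundle with positive
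slopes. By Lemma \ref{sym}, for $N\gg0$ the slopes of
$(\Sym^N\shV)(-y-z)$ exceed $\deg\omega_Y$. This bundle then has no
nonzero map to $\omega_Y$, so its $H^1$ vanishes by Serre duality.
Consequently the values at $y$ and $z$ of a section $g$ of $\Sym^N\shV$
can be prescribed. Take $g(y)=0$ and $g(z)=\ell(z)^N$. The form $g$ is $0$
on $T_y$ and $1$ on $T_z$, so $T$ is affine by Lemma \ref{twofibres}.

Suppose that $T$ is affine. Lemma \ref{twofibres} provides a form $g$ of
degree $N\geq1$ with $g(y)=0$ and $g(z)=\ell(z)^N$. Its restriction to
$\shF$ is a section of $\Sym^N(\shF^\vee)$ vanishing at $y$, that is, a
homomorphism $\shO_Y(y)\to\Sym^N(\shF^\vee)$. The source has degree $1$,
and the target has slopes $\leq0$ by Lemma \ref{sym}. So the restriction
is zero. In particular $\ell(z)$ vanishes on the fibre of $\shF$ at $z$.
As $z$ was arbitrary, $\shF\subseteq\ker\ell=\shS$.
\end{proof}

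Propositions \ref{numerical} and \ref{geometric} together give Theorem
\ref{torsorintro}.

\begin{theorem}\label{torsor}
For the extension \eqref{extension} we have
\[
T\text{ is affine}\iff\shF\subseteq\shS\iff\muHK(\shS')<\muHK(\shS),
\]
and $\muHK(\shS')=\muHK(\shS)$ when $T$ is not affine. \qed
\end{theorem}

\begin{remark}
Theorem 2.6 of \cite{brennercriterion} lists one more equivalent
condition: $\shS$ has a quotient bundle $\shQ$ with negative slopes such
that the induced extension $0\to\shQ\to\shQ'\to\shO_Y\to0$ does not split.
We do not need it, but it is quickly recovered. If $\shF\subseteq\shS$,
take $\shQ=\shS/\shF$. It is a subbundle of $\shQ'=\shS'/\shF$, which has
negative slopes and hence no nonzero section. If
$\shF\not\subseteq\shS$, let $\shQ$ be any quotient bundle with negative
slopes, and let $\shG$ be the image of $\shF$ in $\shQ'$. Then
\[
0\leq\deg\shG=\deg(\shG\cap\shQ)+\deg\ell(\shF).
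\]
Both summands are $\leq0$, so both vanish. This forces $\shG\cap\shQ=0$
and $\ell(\shF)=\shO_Y$, so $\shG$ splits the extension.
\end{remark}

\section{The criterion for solid closure}

Let $R$, $I=(f_1,\ldots,f_n)$ and $Y=\Proj R$ be as in the introduction,
and let $f\in R_m$. Put
\[
\shS=\Syz(f_1,\ldots,f_n)(m),\qquad\shS'=\Syz(f_1,\ldots,f_n,f)(m),
\]
and let $\ell\colon\shS'\to\shO_Y$ be the last component of a syzygy. Its
kernel is $\shS$, and it is onto because the $f_i$ have no common zero on
$Y$. So we have an extension \eqref{extension}. Its torsor $T$ consists of
the syzygies of the shape $(a_1,\ldots,a_n,1)$.

The relation between $T$ and the open set $U\subseteq\Spec A$ is known
from \cite[Proposition 3.9]{brennerproj}. We include a proof.

\begin{lemma}\label{cone}
The scheme $U$ is affine if and only if $T$ is affine.
\end{lemma}

\begin{proof}
Grade $A$ by $\deg X_i=m-d_i$. For $0\neq x\in R_1$ the ring $(A_x)_0$ is
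generated over $(R_x)_0$ by the elements $a_i=X_i/x^{m-d_i}$, with the
single relation $\sum_i(f_i/x^{d_i})a_i+f/x^m=0$. It is therefore the
coordinate ring of $\pi^{-1}(D_+(x))\subseteq T$. Moreover
$A_x=(A_x)_0[x,x^{-1}]$. The inclusions $(A_x)_0\subseteq A_x$ glue to an
affine morphism $U\to T$, so $U$ is affine if $T$ is.

Now let $U$ be affine, and let $y\neq z$ be closed points of $Y$. Some
function on $U$ is $0$ over $y$ and $1$ over $z$. Its component of degree
zero, which is locally the constant term of a Laurent polynomial in $x$,
is a function on $T$ with the same property. By Lemma \ref{twofibres}, $T$
is affine.
\end{proof}

We can now prove Theorem \ref{solidintro}.

\begin{theorem}\label{solid}
Let $R$ be a normal standard-graded domain of dimension two over an
algebraically closed field of characteristic zero, and let $I$ be a
homogeneous $R_+$-primary ideal. For every homogeneous $f\in R$,
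\[
f\in I^*\iff e_{HK}((I,f))=e_{HK}(I).
\]
\end{theorem}

\begin{proof}
We have $\muHK(\shO_Y(-m))=m^2\deg(Y)^2$. By \eqref{ehk} and the
invariance under twisting in Proposition \ref{integral},
\begin{align*}
&2\deg(Y)\bigl(e_{HK}(I)-e_{HK}((I,f))\bigr)\\
&\qquad=\muHK(\shS(-m))+\muHK(\shO_Y(-m))-\muHK(\shS'(-m))\\
&\qquad=\muHK(\shS)-\muHK(\shS').
\end{align*}
By Theorem \ref{torsor} this vanishes exactly when $T$ is not affine. By
Lemma \ref{cone} that happens exactly when $U$ is not affine, that is,
when $f\in I^*$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.3]{brennercriterion} the field is also allowed to have
positive characteristic, with $e_{HK}$ the usual Hilbert-Kunz
multiplicity. There solid closure agrees with tight closure
\cite[Theorem 8.6]{hochstersolid}, so that case is the theorem of Hochster
and Huneke recalled in the introduction, and it is quoted as such in
\cite{brennercriterion}.
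\end{remark}

\end{document}
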